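\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Lef}{\mathcal L}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Otil}{\widetilde{\mathrm O}{}^+}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\KM}{KM}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\rk}{rk}

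\title[Lefschetz decompositions in every genus]{The modular Lefschetz decomposition of Kudla--Millson theta functions in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X$ be an orthogonal Shimura variety of dimension $n$. Bruinier and Zuffetti showed for $g<(n+2)/4$ that the Lefschetz decomposition of the genus $g$ Kudla--Millson theta class agrees with its decomposition into Eisenstein, Klingen and cuspidal parts. We prove this for every genus and every even lattice. The Klingen Eisenstein series are defined by Hecke summation, and only cusp forms of genus at most $\min(g,n-g)$ contribute. In the degrees where the usual Lefschetz decomposition is not available, we construct one on the span of the special cycles. We also show that the Kudla--Millson lift of any cusp form is a primitive square-integrable form.
\end{abstract}
\maketitle

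\section{Introduction}
The special cycles of codimension $g$ on an orthogonal Shimura variety $X$ have a modular generating series. Kudla and Millson \cite{KM90} obtained this series as the cohomology class $[\Theta_g]$ of a theta function with values in the closed $(g,g)$-forms on $X$.

One may decompose $[\Theta_g]$ as a cohomology class, using the K\"ahler form, or as a Siegel modular form, using Klingen Eisenstein series. Bruinier and Zuffetti \cite{BZ} discovered that the two decompositions coincide when $g<(n+2)/4$, where $n=\dim X$. To our knowledge this is the best range in the literature. In \cite[Section 1.4]{BZ} they leave open whether a decomposition of $H^{2g}(X)$ has such an automorphic meaning for large $g$. In this paper we remove the restriction on the genus.

\subsection{Lefschetz and modular decompositions}
Let $L$ be an even lattice of signature $(n,2)$ with $n\ge1$, and let $X=\Gamma\backslash D$ for a subgroup $\Gamma$ of finite index in the discriminant kernel $\Otil(L)$. We write $\omega$ for the Chern form of the Hodge bundle and $\Lef$ for multiplication by $\omega$.

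Let $\SH^g(X)\subseteq H^{2g}(X)$ be the span of the Fourier coefficients of $[\Theta_g]$, that is, of the codimension $g$ special classes. Its primitive part is
\[
\SH_0^g(X)=\SH^g(X)\cap H_0^{g,g}(X).
\]
Here $H_0^{g,g}(X)$ consists of the classes of primitive $L^2$-harmonic forms, which in the middle degree are required to be cuspidal; see Definition~\ref{def:prim}.

Put $k=1+n/2$. Let $M^k_{g,L}\supseteq S^k_{g,L}$ be the spaces of modular forms and cusp forms of genus $g$ and weight $k$ for the Weil representation of $L$. For $f\in S^k_{r,L}$, the Klingen Eisenstein series of genus $g$ converges absolutely if $k>g+r+1$. In general we define $E^k_{g,r}(f)$ by Hecke summation, as the value at $s=0$ of a meromorphic family $E^k_{g,r}(f,s)$. We set $E^k_{g,g}(f)=f$. In Section~\ref{sec:mod} we define, in every weight, independent subspaces $M^k_{g,r,L}\subseteq M^k_{g,L}$ for $0\le r\le g$. In the convergent range they are the usual spaces of Klingen Eisenstein series. Following \cite{BZ}, we call the elements of $\bigoplus_r M^k_{g,r,L}$ \emph{almost cusp forms}, and their splitting along this sum the \emph{modular decomposition}.

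\subsection{The main result}
Since $\Theta_g=0$ for $g>n$, the following theorem covers all genera.

\begin{thm}\label{thm:main}
Let $0\le g\le n$.
\begin{enumerate}
\item The span of the special cycles has the Lefschetz decomposition
\begin{equation}\label{eq:lef}
\SH^g(X)=\bigoplus_{r=0}^{\min(g,n-g)}\Lef^{g-r}\SH^r_0(X).
\end{equation}
\item The primitive part $[\Theta_g]_0$ of $[\Theta_g]$ equals its cuspidal part. It lies in $S^k_{g,L}\otimes H_0^{g,g}(X)$ and vanishes if $2g>n$.
\item The class $[\Theta_g]$ is an almost cusp form. Its Lefschetz decomposition and its modular decomposition are both equal to
\begin{equation}\label{eq:main}
[\Theta_g]=\sum_{r=0}^{\min(g,n-g)}(-\Lef)^{g-r}\circ E^k_{g,r}\big([\Theta_r]_0\big).
\end{equation}
All Eisenstein series in this sum are regular at $s=0$, and the $r$-th term belongs to $M^k_{g,r,L}\otimes\Lef^{g-r}\SH_0^r(X)$.
\end{enumerate}
\end{thm}

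If $2g<n$, or if $X$ is compact, then \eqref{eq:lef} is the restriction of the usual Lefschetz decomposition of $L^2$-cohomology. For $g<(n+2)/4$ we recover \cite[Theorem 1.1]{BZ} and its vector-valued version.

We outline the proof. The Siegel operator shows that the $r$-th modular component of $[\Theta_g]$ is determined by the cuspidal part of $[\Theta_r]$. Theorem~\ref{thm:hecke} identifies this component with a Klingen Eisenstein series whenever $2k>g+r+1$, that is, whenever $g+r\le n$. The complementary range $g+r>n$ is exactly the one in which $\Lef^{g-r}$ kills all primitive $(r,r)$-forms. This leads us to the \emph{Kudla--Millson lift}
\[
\KM_g(f)=\langle\Theta_g,f\rangle_{\mathrm{Pet}},\qquad f\in S^k_{g,L},
\]
which we regard as a differential form on $X$. (The lift of \cite{BZ} is the class of its complex conjugate.)

\begin{thm}\label{thm:lift}
For all $g$ and all $f\in S^k_{g,L}$, the form $\KM_g(f)$ is harmonic, square-integrable, and primitive at every point of $X$. It is cuspidal if $2g=n$ and zero if $2g>n$. The classes $[\KM_g(f)]$ fill out $\SH_0^g(X)$.
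\end{thm}

Primitivity of the class was proved in \cite[Theorem 1.2]{BZ} for $g<(n+2)/4$. Harmonicity goes back to \cite{KM88}. For square-integrability in Weil's convergence range see \cite[Section 5]{BZ} and, in genus one over totally real fields, \cite{LZZ}.

\subsection{Applications of geometric interest}
Formula \eqref{eq:main} gives an explicit $L^2$-harmonic Poincar\'e dual form for every special cycle; see Corollary~\ref{cor:dual}. It also shows that the special cycles of large codimension are determined by those of small codimension.

\begin{cor}\label{cor:HL}
For $n/2\le g\le n$, the map $\Lef^{2g-n}\colon\SH^{n-g}(X)\to\SH^g(X)$ is surjective. For $2g<n$ we have
\[
\dim\SH^g(X)=\sum_{r=0}^g\dim\KM_r(S^k_{r,L}).
\]
\end{cor}

For example, the moduli spaces of quasi-polarized K3 surfaces have $n=19$, and \cite{BZ} covers $g\le5$. Theorem~\ref{thm:main} covers all $g\le19$. For $g\ge10$, every special cycle of codimension $g$ is cohomologous to $\omega^{2g-19}$ times a special class of codimension $19-g$.

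\subsection{The former constraints on the genus}
Three obstacles are listed in \cite[Section 1.4]{BZ}.

The first is the divergence of the Klingen Eisenstein series, whose continuations may fail to be holomorphic in $\tau$. We start from a form that is known to be holomorphic and prove that it equals the continued series. The method follows Weissauer's treatment of the full modular group \cite{We}: one shows that an error term is square-integrable and then uses the positivity of the Laplacian. We need it for arbitrary level and for half-integral weight.

The second is the use of the Noether--Lefschetz theorem of \cite{BLMM}, which requires $g<(n+1)/3$. We replace this theorem, and the doubling method, by a local identity. It expresses the dual Lefschetz operator on the Kudla--Millson Schwartz form through raising operators. For $n=g=1$ such an identity is known; see \cite[Chapter 4]{KRY} and \cite[Lemma 4.11]{Du}. The related link between primitive classes and harmonic polynomials in the Fock model is used in \cite{BMM}.

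The third is the lack of a Lefschetz decomposition of $H^{2g}(X)$ for non-compact $X$ and large $g$. We do not claim one on the whole group. We show instead that \eqref{eq:lef} is induced by a canonical automorphic decomposition of $H^{2g}(X)$; see Remark~\ref{rem:whole}. This combines Franke's theorem \cite{Fr} with Rallis' constant term formula \cite{Ra}. The boundary computation for the Schwartz form is close to that of Funke and Millson \cite{FM}.

\section{Vector-valued Siegel modular forms}\label{sec:mod}
In this section we define the modular decomposition without any assumption on the weight.

\subsection{The Siegel operator}
We use the conventions of \cite[Sections 2 and 3]{BZ}. Thus $D_L=L'/L$, and the Weil representation of $\Mp_{2g}(\ZZ)$ acts on $\CC[D_L^g]=\CC[D_L^r]\otimes\CC[D_L^{g-r}]$, with standard basis $(\ee_\alpha)$. In genus $0$ all spaces of modular forms are $\CC$. For $\beta\in D_L^{g-r}$, the Siegel operator $\Phi^{g-r}_\beta\colon M^k_{g,L}\to M^k_{r,L}$ is given on Fourier expansions by
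\[
\Phi_\beta^{g-r}F=\sum_{\alpha\in D_L^r}\sum_{T\ge0}c_{T\oplus0}(F_{(\alpha,\beta)})\,q^T\ee_\alpha .
\]
We write $F^{\cusp}$ for the projection of $F$ to $S^k_{g,L}$ with respect to the Petersson product.

\subsection{Automorphic forms}\label{sec:aut}
Let $G$ be a semisimple group over $\QQ$ or a metaplectic group, and let $\phi$ be an automorphic form on $G(\Ab)$. Let $P$ be a standard parabolic subgroup with split component $A_P$, and let $\delta_P$ be half the sum of its roots. The constant term of $\phi$ along $P$ is a finite sum
\[
\phi_P(tm)=\sum_\mu t^{\mu+\delta_P}\phi_{P,\mu}(\log t,m),\qquad t\in A_P,
\]
with $\phi_{P,\mu}$ polynomial in $\log t$. One calls $\mu$ a \emph{cuspidal exponent} if $\phi_{P,\mu}$ has non-zero projection to the cusp forms of the Levi subgroup. We use three results from \cite{MW}, a book which includes covering groups.
\begin{itemize}
\item[(A1)] If $\phi$ has no cuspidal exponent along any $P$, including $P=G$, then $\phi=0$ \cite[I.3.7]{MW}.
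\item[(A2)] The form $\phi$ is square-integrable if and only if the real part of each cuspidal exponent along each $P\ne G$ is a combination of the simple roots of $P$ with strictly negative coefficients \cite[I.4.11]{MW}. Its derivatives are then square-integrable too.
\item[(A3)] The space of automorphic forms is the direct sum of the subspaces with given \emph{cuspidal support}, a conjugacy class of cuspidal representations of Levi subgroups \cite[III.2.6]{MW}. The projections commute with the actions of the Lie algebra, the maximal compact subgroup and $G(\Ab_f)$.
\end{itemize}

Let $\mathcal A_g$ denote the class of automorphic forms of weight $k$ on $\Mp_{2g}(\RR)$ that transform under some finite-dimensional representation of $\Mp_{2g}(\ZZ)$ which is trivial on a congruence subgroup. By strong approximation, (A1)--(A3) apply to their components. We identify a function $F$ of weight $k$ on $\HH_g$ with the corresponding function $\phi_F$ on the group.

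For $0\le r\le g$ put $a=g-r$. Let $B_r$ be the standard parabolic subgroup with Levi factor $\GL_1^a\times\Sp_{2r}$. No other standard parabolic subgroup is associate to it. We number the coordinates of its split component so that $t=(t_1,\dots,t_a)$ sends $\mathrm{diag}(\tau^*,iI_a)$ to $\mathrm{diag}(\tau^*,it_a^2,\dots,it_1^2)$. Then
\[
\delta=\delta_{B_r}=(g,g-1,\dots,r+1).
\]
For a real exponent $\mu$ along $B_r$, the condition in (A2) says that $\mu_1+\dots+\mu_j<0$ for $1\le j\le a$.

We say that $\phi\in\mathcal A_g$ is \emph{concentrated on $B_r$} if it has no cuspidal exponent along any other standard parabolic subgroup. In this case (A1) shows that $\phi_{B_r}$ is cuspidal and determines $\phi$. We call the exponents of $\phi_{B_r}$ simply the exponents of $\phi$.

\subsection{The modular decomposition}
Let $F\in\mathcal A_g$ be holomorphic, and let $P$ have Levi factor $\prod_i\GL_{a_i}\times\Sp_{2r}$. The Fourier expansion of $F$ is supported on semidefinite matrices. Hence its constant term along $P$ is the subseries indexed by the matrices $T\oplus0$ with $T$ of size $r$. This subseries is invariant under each $\SL_{a_i}(\RR)$, so it has no cuspidal part unless $P=B_r$. Along $B_r$ the only possible exponent is
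\begin{equation}\label{eq:mu0}
\mu^0=(k-g,\,k-g+1,\dots,k-r-1).
\end{equation}
For $F\in M^k_{g,L}$ the constant term is
\begin{equation}\label{eq:ctF}
(\phi_F)_{B_r}=t^{\mu^0+\delta}\sum_{\beta\in D_L^{g-r}}\phi_{\Phi_\beta^{g-r}F}\otimes\ee_\beta .
\end{equation}

\begin{prop}\label{prop:dec}
Every $F\in M^k_{g,L}$ can be written uniquely as $F=\sum_{r=0}^gF^{(r)}$, with $F^{(r)}\in M^k_{g,L}$ concentrated on $B_r$. Moreover,
\[
\Phi_\beta^{g-r}F^{(r)}=(\Phi_\beta^{g-r}F)^{\cusp}\qquad\text{for all }\beta\in D_L^{g-r}.
\]
\end{prop}
\begin{proof}
Apply (A3) and collect the summands according to their parabolic subgroups. By the discussion above only the $B_r$ occur. The equivariance in (A3) shows that the projections preserve the weight, the transformation law and holomorphy. Along $B_r$, the constant term of $F^{(r)}$ is the cuspidal part of the constant term of $F$. Now use \eqref{eq:ctF}.
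\end{proof}

\begin{defi}
Let $M^k_{g,r,L}$ be the space of those $F\in M^k_{g,L}$ which are concentrated on $B_r$ and satisfy $\Phi^{g-r}_\beta F=0$ for all $\beta\ne0$.
\end{defi}

These spaces are independent, and $M^k_{g,g,L}=S^k_{g,L}$. By (A1) and \eqref{eq:ctF}, the Siegel operator gives an injection
\begin{equation}\label{eq:inj}
\Phi_0^{g-r}\colon M^k_{g,r,L}\hookrightarrow S^k_{r,L}.
\end{equation}
In small weight it need not be surjective.

\section{Klingen Eisenstein series and Hecke summation}
Let $0\le r<g$ and $f\in S^k_{r,L}$. Let $\widetilde C_{g,r}\subset\Mp_{2g}(\ZZ)$ be the Klingen parabolic subgroup. Write $\tau^*=x^*+iy^*$ for the upper left $r\times r$ block of $\tau=x+iy$. With the slash operator for the Weil representation, set
\[
E^k_{g,r}(f,s)=\sum_{\gamma\in\widetilde C_{g,r}\backslash\Mp_{2g}(\ZZ)}
\Big[\Big(\frac{\det y}{\det y^*}\Big)^sf(\tau^*)\otimes\ee_0\Big]\Big|_k\gamma .
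\]
The series converges for $k+2\operatorname{Re}s>g+r+1$. We prove the following result; see \cite{We} for the theory in level one.

\begin{thm}\label{thm:hecke}
Assume that $2k>g+r+1$.
\begin{enumerate}
\item For all $f\in S^k_{r,L}$, the meromorphic continuation of $E^k_{g,r}(f,s)$ is regular at $s=0$. We denote its value by $E^k_{g,r}(f)$.
\item Every $F\in M^k_{g,r,L}$ satisfies $F=E^k_{g,r}(\Phi_0^{g-r}F)$.
\item If $E^k_{g,r}(f)$ is holomorphic in $\tau$, then it lies in $M^k_{g,r,L}$ and is mapped to $f$ by $\Phi_0^{g-r}$.
\end{enumerate}
\end{thm}

\subsection{A vanishing lemma}
Let $C_g$ be the Casimir element of $\mathfrak{sp}_{2g}$, shifted and scaled to have Harish-Chandra image $\sum\lambda_i^2$. Put
\[
\Delta_g=\sum_{i=1}^g(k-i)^2-C_g .
\]
A holomorphic vector of weight $k$ has infinitesimal character $(k-1,\dots,k-g)$. Thus on functions of weight $k$ the operator $\Delta_g$ is a positive multiple of $\sum_jZ_j^*Z_j$, where the $Z_j$ form an orthonormal basis of the space $\mathfrak p^-$ of lowering operators. In particular, a square-integrable form in $\mathcal A_g$ that is killed by a power of $\Delta_g$ is killed by $\Delta_g$, and is then holomorphic.

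Put $u=k-g$ and $v=k-r-1$, so that $\mu^0=(u,u+1,\dots,v)$. The hypothesis $2k>g+r+1$ means that the integer $u+v$ is positive. A \emph{shuffle} of two sequences is a sequence obtained by interleaving them, keeping the order within each. Let $\mathcal E(u,v)$ be the set of all shuffles of
\begin{equation}\label{eq:shuffle}
(u,u+1,\dots,z-1)\quad\text{and}\quad(-v,-v+1,\dots,-z),\qquad z\in\{u,u+1,\dots,v\}.
\end{equation}
The first sequence is empty if $z=u$, while the second is never empty. All elements of $\mathcal E(u,v)$ have the same Euclidean norm.

\begin{lemma}\label{lem:rigid}
Assume $u+v>0$. Let $\phi\in\mathcal A_g$ be concentrated on $B_r$ and killed by a power of $\Delta_g$. If all exponents of $\phi$ lie in $\mathcal E(u,v)$, then $\phi=0$.
\end{lemma}
\begin{proof}
We fix $k$ and $r$ and use induction on $g$.

\emph{Step 1. No exponent of $\phi$ begins with $u$.}
If $g=r+1$, the only possible exponent is $-v$, and $-v\ne u$. Let $g>r+1$ and suppose that some exponent begins with $u$. Consider the constant term of $\phi$ along the parabolic subgroup with Levi factor $\GL_1\times\Sp_{2g-2}$. Its part of exponent $u$ is
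\[
t_1^{u+g}\sum_{j=0}^J(\log t_1)^j\phi_j,\qquad\phi_j\in\mathcal A_{g-1},\quad\phi_J\ne0.
\]
By transitivity of constant terms, $\phi_J$ is concentrated on $B_r$. Its exponents arise from those of $\phi$ by deleting an initial entry $u$. As $u\neq -v$, they lie in $\mathcal E(u+1,v)$. On this constant term $\Delta_g$ acts as
\[
\Delta_{g-1}+u^2-(t_1\partial_{t_1}-g)^2 .
\]
Comparing the highest powers of $\log t_1$ shows that a power of $\Delta_{g-1}$ kills $\phi_J$. So $\phi_J=0$ by induction, a contradiction.

\emph{Step 2. Let $\mu$ be an exponent with $\mu_{i+1}-\mu_i>1$. Then the vector $\mu'$ obtained by exchanging $\mu_i$ and $\mu_{i+1}$ is also an exponent.}
Let $Q\supset B_r$ be the standard parabolic subgroup obtained by merging the positions $i,i+1$ into a factor $\GL_2$. Consider the part of $\phi_Q$ whose exponent is the restriction of $\mu$ to $A_Q$. An exponent of $\phi$ with this restriction agrees with $\mu$ outside the positions $i,i+1$, and has the same sum of entries and the same norm as $\mu$. It is therefore $\mu$ or $\mu'$.

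Suppose that $\mu'$ does not occur. Fixing the variables in $A_Q$ and $\Mp_{2r}(\RR)$ suitably, we obtain a vector-valued automorphic form $h$ on $\SL_2(\RR)$. It has weight $0$, since the character $\det^k$ is trivial on the subgroup $\SO(2)$ of the Levi factor. As a function on $\HH_1$, it has constant term $y^\sigma p(\log y)$, where $p\ne0$ is a polynomial and
\[
\sigma=(1+\mu_i-\mu_{i+1})/2<0.
\]
So $h$ is square-integrable, and hence is a finite sum of eigenfunctions of the hyperbolic Laplacian with non-negative eigenvalues. The power $y^\sigma$ can occur in their constant terms only if $\sigma(1-\sigma)\ge0$. This is a contradiction.

\emph{Step 3. The form $\phi$ is square-integrable.}
Let $\mu$ be an exponent, written as a shuffle of the sequences \eqref{eq:shuffle}. By (A2) it suffices to show that its partial sums are negative. If $z=u$, then $\mu=(-v,\dots,-u)$ is increasing and has negative sum, and we are done.

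Let $z\ge u+1$. By Step 1, the initial term $u$ of the first sequence is preceded in $\mu$ by a non-empty string $-v,\dots,-c$, with $z\le c\le v$. If $-c<u-1$, repeated use of Step 2 moves $u$ to the front, contradicting Step 1. Therefore
\[
u+1\le z\le c\le1-u,
\]
and in particular $u\le0$. As $u+v$ is a positive integer, $\mu$ begins with the non-empty string of negative numbers $-v,\dots,u-1$. The rest of $\mu$ is a shuffle of $(u,\dots,z-1)$ and the possibly empty sequence $(u,\dots,-z)$. Both are initial segments of $(u,u+1,\dots,-u)$, whose partial sums are at most $0$. Hence all partial sums of $\mu$ are negative.

\emph{Step 4.} By Step 3 and the assumption on $\Delta_g$, the form $\phi$ is holomorphic. By \eqref{eq:mu0} its only possible exponent is $\mu^0$, which Step 1 excludes. Thus $\phi=0$ by (A1).
\end{proof}

\subsection{The constant term of Klingen Eisenstein series}
The next lemma is standard. We recall how it follows from the theory of cuspidal Eisenstein series.

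\begin{lemma}\label{lem:ct}
The series $E^k_{g,r}(f,s)$ continues meromorphically to $\CC$ and is concentrated on $B_r$. It is an eigenfunction of $\Delta_g$, and the eigenvalue is a polynomial in $s$ vanishing at $s=0$. Its constant term along $B_r$ is
\begin{equation}\label{eq:ctE}
(t_1\cdots t_a)^{2s}\,t^{\mu^0+\delta}\,\phi_f\otimes\ee_0+R(s),
\end{equation}
where each Laurent coefficient of $R(s)$ at $s=0$ has all its exponents in $\mathcal E(u,v)$.
\end{lemma}
\begin{proof}
For $\lambda\in\CC^a$, let $\mathbf E(\lambda)$ be the Eisenstein series induced from the function $t^{\lambda+\delta}\phi_f\otimes\ee_0$ on $B_r$. We use the following facts from \cite[II.1.7, IV.1 and IV.3]{MW}. The series $\mathbf E(\lambda)$ is meromorphic, is concentrated on $B_r$, and has the same singularities as its constant term
\[
\sum_wt^{w\lambda+\delta}M(w,\lambda)(\phi_f\otimes\ee_0).
\]
Here $w$ runs over the signed permutations of $a$ letters. The operator $M(w,\lambda)$ is a product of rank one operators, one for each indivisible positive root that $w$ makes negative. The factor belonging to $e_i-e_j$ is holomorphic for $\operatorname{Re}(\lambda_i-\lambda_j)>1$ and has at most a simple pole at $\lambda_i-\lambda_j=1$. The other factors are holomorphic when all $\operatorname{Re}\lambda_i$ are large.

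Put $\pi(\lambda)=\prod_{i<a}(\lambda_i-\lambda_{i+1}-1)$ and $\lambda(s)=(v+2s,v-1+2s,\dots,u+2s)$. For large $\operatorname{Re}s$, the function $\pi\mathbf E$ is holomorphic near $\lambda(s)$. Sum the series $\mathbf E$ first over $\widetilde C_{g,r}$. The inner sum is the minimal parabolic Eisenstein series of $\SL_a(\ZZ)$, whose iterated residue at the point $\lambda_i-\lambda_{i+1}=1$ is a non-zero constant function. Hence
\[
E^k_{g,r}(f,s)=c_0\cdot(\pi\mathbf E)(\lambda(s))
\]
with a constant $c_0\neq0$. This gives the continuation, the concentration on $B_r$, and the eigenvalue $\|\mu^0\|^2-\|\lambda(s)\|^2$.

In the constant term of $(\pi\mathbf E)(\lambda(s))$, only those $w$ survive which make every $e_i-e_{i+1}$ negative. For these, $w\lambda(s)$ is a shuffle of
\[
(u+2s,\dots,z-1+2s)\quad\text{and}\quad(-v-2s,\dots,-z-2s),\qquad u\le z\le v+1.
\]
The single term with $z=v+1$ comes from the constant term of the inner sum, so it is the first summand of \eqref{eq:ctE}. The remaining terms form $R(s)$. Expanding them at $s=0$ produces polynomials in $\log t$ multiplied by powers $t^{\mu+\delta}$ with $\mu\in\mathcal E(u,v)$.
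\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hecke}]
Write $E^k_{g,r}(f,s)=\sum_{j\ge j_0}E_js^j$. By Lemma~\ref{lem:ct}, each $E_j\in\mathcal A_g$ is concentrated on $B_r$ and killed by a power of $\Delta_g$. The first summand of \eqref{eq:ctE} is regular at $s=0$. So for $j<0$ the exponents of $E_j$ lie in $\mathcal E(u,v)$, and $E_j=0$ by Lemma~\ref{lem:rigid}. This proves (1).

Let $F\in M^k_{g,r,L}$ and $f=\Phi_0^{g-r}F$. By \eqref{eq:ctF}, the constant term of $F$ along $B_r$ is $t^{\mu^0+\delta}\phi_f\otimes\ee_0$. Hence Lemma~\ref{lem:rigid} applies to $E_0-F$, which proves (2).

If $E_0$ is holomorphic, then its only possible exponent is $\mu^0$. This does not belong to $\mathcal E(u,v)$, because it has no entry equal to $-v$. So (3) follows by comparing \eqref{eq:ctF} and \eqref{eq:ctE}.
\end{proof}

\section{Orthogonal Shimura varieties and their cohomology}
Let $V=L\otimes\QQ$, and from now on let $w\in\{0,1,2\}$ be its Witt index. Differential forms on $X$ are $\Gamma$-invariant forms on $D$, and $H^*(X)$ is de Rham cohomology with complex coefficients. If $\Gamma$ has torsion, cycles carry their orbifold multiplicities.

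\subsection{Primitive cohomology}
A form is \emph{primitive} if it is killed by the dual Lefschetz operator $\Lambda$. We recall some linear algebra on a Hermitian space of dimension $n$. Every form is uniquely a sum of terms $\Lef^j\eta_j$ with $\eta_j$ primitive. The operator $\Lambda$ is injective in degrees greater than $n$. If $\eta$ is primitive of type $(r,r)$ with $2r\le n$, then
\begin{equation}\label{eq:linalg}
\Lef^{n-2r+1}\eta=0\qquad\text{and}\qquad{*\eta}=c_{n,r}\Lef^{n-2r}\eta
\end{equation}
for a constant $c_{n,r}$. Consequently a closed primitive $(r,r)$-form on $X$ is also coclosed, and so are its products with powers of $\omega$.

\begin{defi}\label{def:prim}
We let $H_0^{r,r}(X)\subseteq H^{2r}(X)$ be the space of classes of closed, primitive, square-integrable $(r,r)$-forms. If $2r=n$ and $X$ is not compact, we also require the coefficients of these forms to be cusp forms.
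\end{defi}

\begin{lemma}\label{lem:IH}
The map $H^j_{(2)}(X)\to H^j(X)$ is injective for $j\le n+1-w$, and in particular for $j<n$. The operator $\Lef^j$ is injective on $H_0^{r,r}(X)$ for $0\le j\le n-2r-w$.
\end{lemma}
\begin{proof}
For $w=0$ this is Hodge theory on a compact variety. Let $w>0$. The boundary of the Baily--Borel compactification $\overline X$ has dimension $w-1$, and $H^*_{(2)}(X)\cong IH^*(\overline X)$ by \cite{Lo,SS}. The restriction $IH^j(\overline X)\to H^j(X)$ is injective when $j$ is at most the codimension of the boundary. This gives the first claim.

The class $[\omega]$ extends to an ample class $\overline\omega$ on $\overline X$. Its $w$-th power vanishes on the boundary, so it comes from $H_c^{2w}(X)$. Hence multiplication by $\overline\omega^w$ on $IH^*(\overline X)$ factors through $H^*(X)$. Let $c\in IH^{2r}(\overline X)$ restrict to a class killed by $\Lef^j$. Then $\overline\omega^{j+w}c=0$. If $j+w\le n-2r$, the hard Lefschetz theorem for intersection cohomology gives $c=0$.
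\end{proof}

\subsection{Special cycles and the Kudla--Millson theta function}
For $\alpha\in D_L^g$ and $T\ge0$, the special cycle $Z(T,\alpha)$ is the quotient by $\Gamma$ of the sum of the subdomains $\lambda^\perp\subseteq D$, where $\lambda\in\alpha+L^g$ has moment matrix $T$. Let $\Theta_g$ be the $\CC[D_L^g]$-valued theta series of the Kudla--Millson Schwartz form, which we recall in Section~\ref{sec:fock}, and let $\Theta_0=1$. It has weight $k$ in $\tau$, and is a closed $\Otil(L)$-invariant $(g,g)$-form on $D$. By \cite{KM90}, for every $g\le n$ we have
\[
[\Theta_g]=\sum_{\alpha}\sum_{T\ge0}[Z(T,\alpha)]\wedge[-\omega]^{g-\rk T}q^T\ee_\alpha\ \in\ M^k_{g,L}\otimes H^{2g}(X).
\]
A non-zero isotropic vector is not orthogonal to any point of $D$. So $Z(T\oplus0,(\alpha,\beta))$ equals $Z(T,\alpha)$ for $\beta=0$ and is empty otherwise. As in \cite[Section 6.1]{BZ}, this gives
\begin{equation}\label{eq:PhiTheta}
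\Phi_\beta^{g-r}[\Theta_g]=
\begin{cases}(-\Lef)^{g-r}[\Theta_r]&\text{if }\beta=0,\\0&\text{if }\beta\ne0.\end{cases}
\end{equation}
Pairing with closed compactly supported forms and using Fubini's theorem, we see that $[\KM_r(f)]=\langle[\Theta_r],f\rangle_{\mathrm{Pet}}$. Hence, with $f$ running through an orthonormal basis of $S^k_{r,L}$,
\begin{equation}\label{eq:cusppart}
[\Theta_r]^{\cusp}=\sum_ff\otimes[\KM_r(f)].
\end{equation}

\section{The Kudla--Millson lift}
In this section we prove that $\KM_g(f)$ is primitive, and we determine its behaviour at the boundary. We assume $g\ge1$ unless stated otherwise.

\subsection{The Schwartz form and raising operators}\label{sec:fock}
Let $Y=(Y_{ij})$ be a $p\times g$ matrix of variables. Let $\mathcal I_p\subset\CC[Y]$ be the ideal generated by the entries of $Y^tY$. Let $\mathcal P_p$ be the span of the products of two $g\times g$ minors of $Y$. In the exterior algebra on $\xi_1,\dots,\xi_p,\bar\xi_1,\dots,\bar\xi_p$ with coefficients in $\CC[Y]$, put
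\[
\zeta_j=\sum_iY_{ij}\xi_i,\qquad\zeta_j'=\sum_iY_{ij}\bar\xi_i,\qquad
\Psi_p=\zeta_1\wedge\zeta_1'\wedge\dots\wedge\zeta_g\wedge\zeta_g'.
\]
The coefficients of $\Psi_p$ span $\mathcal P_p$. Let $\Lambda$ be the dual Lefschetz operator for the metric in which the $\xi_i$ are orthonormal.

\begin{lemma}\label{lem:ideal}
The coefficients of $\Lambda\Psi_p$ lie in $\mathcal I_p$. If $2g>p$, then $\mathcal P_p\subseteq\mathcal I_p$.
\end{lemma}
\begin{proof}
Up to a constant, $\Lambda=\sum_i\bar\iota_i\iota_i$, where $\iota_i$ and $\bar\iota_i$ are the contractions dual to $\xi_i$ and $\bar\xi_i$. So $\Lambda\Psi_p$ is a multiple of
\[
\sum_{j,l}\pm\Big(\sum_iY_{ij}Y_{il}\Big)\Psi_p^{j,l},
\]
where $\Psi_p^{j,l}$ is $\Psi_p$ with the factors $\zeta_j$ and $\zeta_l'$ omitted. This proves the first claim. If $2g>p$, then $\Lambda$ is injective in degree $2g$, so $\Psi_p\equiv0$ modulo $\mathcal I_p$.
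\end{proof}

Let $W$ be a rational quadratic space of signature $(p,p')$ with $p+p'\equiv n\bmod2$. Choose a pseudo-orthonormal basis of $W_\RR$, with the positive vectors first, and let $x_{ij}$ be the resulting coordinates on $W_\RR^g$. Put
\[
\varphi_0=\exp\Big(-\pi\sum_{i,j}x_{ij}^2\Big),\qquad
a_{ij}=x_{ij}-\frac1{2\pi}\frac{\partial}{\partial x_{ij}},\qquad
b_{ij}=x_{ij}+\frac1{2\pi}\frac{\partial}{\partial x_{ij}}.
\]
For $P\in\CC[Y]$, let $\varphi_P=P\big((a_{ij})_{i\le p}\big)\varphi_0$. In the Weil representation, the space $\mathfrak p^+\subset\mathfrak{sp}_{2g}(\CC)$ of raising operators is spanned by
\[
R_{jl}=\sum_{i\le p}a_{ij}a_{il}-\sum_{i>p}b_{ij}b_{il};
\]
see the Fock model formulas in \cite[Section 7]{KM90}. For $i>p$ the operator $b_{ij}$ kills $\varphi_P$. Therefore
\begin{equation}\label{eq:raise}
R_{jl}\varphi_P=\varphi_{(Y^tY)_{jl}P}.
\end{equation}

For a cusp form $\phi$ of weight $k$ on $\Mp_{2g}(\Ab)$ and a Schwartz function $\varphi$ on $W(\Ab)^g$, consider the theta lift
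\[
I_W(\phi,\varphi)(h)=\int_{\Sp_{2g}(\QQ)\backslash\Sp_{2g}(\Ab)}\theta(g',h;\varphi)\,\overline{\phi(g')}\,dg',\qquad h\in\mathrm O(W)(\Ab).
\]

\begin{lemma}\label{lem:kill}
If $\phi$ is holomorphic and $P\in\mathcal I_p$, then $I_W(\phi,\varphi_P\otimes\varphi_{\mathrm{fin}})=0$ for every Schwartz function $\varphi_{\mathrm{fin}}$ on $W(\Ab_f)^g$.
\end{lemma}
\begin{proof}
By \eqref{eq:raise}, the theta kernel is a sum of derivatives of theta kernels by elements of $\mathfrak p^+$. Since $\phi$ is rapidly decreasing, we may integrate by parts. The complex conjugate of $\mathfrak p^+$ is $\mathfrak p^-$, which kills $\phi$.
\end{proof}

Now take $W=V$. Let $\omega_{i,n+1},\omega_{i,n+2}$, for $i\le n$, be the standard real cotangent vectors at the base point of $D$. By its definition in \cite{KM86}, the Kudla--Millson form at this point is a constant multiple of
\[
\bigwedge_{j=1}^g\Big(\sum_{i\le n}a_{ij}\,\omega_{i,n+1}\Big)\wedge\Big(\sum_{i\le n}a_{ij}\,\omega_{i,n+2}\Big)\varphi_0 .
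\]
With $\xi_i=\omega_{i,n+1}+\sqrt{-1}\,\omega_{i,n+2}$, this is a multiple of $\Psi_n\big((a_{ij})\big)\varphi_0$, and $\omega$ is a multiple of $\sum_i\xi_i\wedge\bar\xi_i$. As usual, we view a differential form as a function on the orthogonal group with values in the exterior algebra at the base point. Then, up to a constant,
\begin{equation}\label{eq:adelic}
\KM_g(f)=\sum_{\alpha\in D_L^g}I_V\Big(\phi_{f_\alpha},\ \Psi_n\big((a_{ij})\big)\varphi_0\otimes\mathbf 1_{\alpha+\widehat L^g}\Big).
\end{equation}

\begin{prop}\label{prop:prim}
For $f\in S^k_{g,L}$, the form $\KM_g(f)$ is closed and primitive. In particular it is harmonic, and it vanishes if $2g>n$.
\end{prop}
\begin{proof}
It is closed because $\Theta_g$ is closed. Apply $\Lambda$ to \eqref{eq:adelic} and use Lemmas~\ref{lem:ideal} and~\ref{lem:kill}.
\end{proof}

\subsection{Constant terms of the lift}
Let $E\subset V$ be an isotropic subspace of dimension $e\in\{1,2\}$, and let $N_E$ be the unipotent radical of its stabilizer. The space $V_E=E^\perp/E$ has signature $(n-e,2-e)$. For a Schwartz function $\varphi$ on $V(\Ab)^g$, define one on $V_E(\Ab)^g$ by
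\[
\varphi^E(x)=\int_{E(\Ab)^g}\varphi(x+x')\,dx' .
\]
Rallis' constant term formula states that, for a cusp form $\phi$,
\begin{equation}\label{eq:rallis}
I_V(\phi,\varphi)_{N_E}(h)=I_{V_E}\big(\phi,(h\varphi)^E\big)(1),\qquad(h\varphi)(x)=\varphi(h^{-1}x).
\end{equation}
See \cite[Section I.1]{Ra}; the unfolding argument does not depend on the parity of $\dim V$.

\begin{lemma}\label{lem:bdry}
Let $\psi$ be a coefficient of $\KM_g(f)$. Then
\[
\psi_{N_E}(mh)=|\det m|^g\,\psi_{N_E}(h)
\]
for all $m$ in the factor $\GL(E)(\Ab)$ of a Levi subgroup. If $2g>n-e$, then $\psi_{N_E}=0$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:rallis} and the identity $(m\varphi)^E=|\det m|^g\varphi^E$.

For the second, \eqref{eq:adelic} reduces us to $\psi=I_V(\phi,\varphi)$ with $\phi$ holomorphic, $\varphi=\varphi_P\otimes\varphi_{\mathrm{fin}}$ and $P\in\mathcal P_n$. The function $h\varphi$ has the same shape with respect to another pseudo-orthonormal basis $(v_i)$ of $V_\RR$. The space $\mathcal P_n$ is stable under $\mathrm O(n)$, so we may still change this basis by $\mathrm O(n)\times\mathrm O(2)$. We may therefore assume that $E_\RR$ is spanned by the vectors $v_i+v_{n+3-i}$ with $i\le e$.

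For a monomial in $Y$, the archimedean integral over $E_\RR^g$ is now a product of the integrals
\[
\int_\RR\Big[\Big(x-\frac1{2\pi}\frac d{dx}\Big)^{d_{ij}}e^{-\pi x^2}\Big]e^{-\pi x^2}\,dx,\qquad i\le e,\ j\le g,
\]
where $d_{ij}$ is the degree in $Y_{ij}$. Integration by parts shows that such an integral vanishes unless $d_{ij}=0$. Hence $(\varphi_P)^E$ is a multiple of $\varphi_{P'}$, where $P'\in\mathcal P_{n-e}$ is obtained by setting the first $e$ rows of $Y$ equal to zero. If $2g>n-e$, then $P'\in\mathcal I_{n-e}$ by Lemma~\ref{lem:ideal}. The right-hand side of \eqref{eq:rallis} then vanishes by Lemma~\ref{lem:kill}, applied to $W=V_E$.
\end{proof}

A maximal split torus of $\SO(V)$ acts on a maximal isotropic subspace through characters $t_1,\dots,t_w$. In these coordinates the real part of an exponent is a vector in $\RR^w$, and the Weyl group acts by signed permutations. We call the maximum norm of this vector the \emph{height} of the exponent. It depends only on the cuspidal support to which the exponent belongs.

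\begin{prop}\label{prop:height}
Let $0\le2g\le n$ and $f\in S^k_{g,L}$. Then $\KM_g(f)$ is square-integrable, and it is cuspidal if $2g=n$. All cuspidal exponents of its coefficients along proper parabolic subgroups have height $n/2-g$.
\end{prop}
\begin{proof}
For $g=0$ the lift is a constant. Its only cuspidal exponent is along the minimal parabolic subgroup. It equals $-n/2$ if $w=1$ and $(-n/2,1-n/2)$ if $w=2$, so it has height $n/2$.

Let $g\ge1$. If $2g=n$, all constant terms vanish by Lemma~\ref{lem:bdry}. Otherwise $n\ge3$, and the proper parabolic subgroups are the stabilizers of isotropic lines, of isotropic planes, and of flags consisting of a line in a plane. We apply Lemma~\ref{lem:bdry} to each type.
\begin{itemize}
\item For a line, the only possible exponent is $g-n/2<0$.
\item For a plane $E$, the constant term is invariant under $\SL(E)(\Ab)$, so there is no cuspidal exponent.
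\item For a flag, the constant term equals the one for its plane. It vanishes unless $2g\le n-2$, and then its exponent is $(g-n/2,\ g+1-n/2)$. Both partial sums are negative, and the height is $n/2-g$.
\end{itemize}
Square-integrability follows from (A2).
\end{proof}

\section{The modular Lefschetz decomposition of $[\Theta_g]$}
In this section we prove Theorems~\ref{thm:main} and~\ref{thm:lift}. Let $\mathcal K^r\subseteq H^{2r}(X)$ be the space of classes $[\KM_r(f)]$. By \eqref{eq:cusppart} and Propositions~\ref{prop:prim} and~\ref{prop:height}, it is contained in $\SH_0^r(X)$.

\subsection{Independence of the Lefschetz components}
Whether an $\Otil(L)$-invariant form is exact on $X$ does not depend on $\Gamma$, because one can average an antiderivative over $\Gamma\backslash\Otil(L)$. For such questions we may therefore take $\Gamma$ to be the image of $G(\QQ)\cap K_f$, where $G=\mathrm{Spin}(V)$ and $K_f\subset G(\Ab_f)$ is a small open compact subgroup. By strong approximation, we then have $X=G(\QQ)\backslash D\times G(\Ab_f)/K_f$.

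Franke's theorem \cite[Theorem 18]{Fr} says that the complex of differential forms whose coefficients are automorphic forms on $G(\Ab)$ computes $H^*(X)$. The projections of (A3) act on the coefficients, and they commute with $d$, $\Lef$ and $\Lambda$; compare \cite{FS}. So if a form with automorphic coefficients is exact, then each of its components under (A3) is exact. Moreover, its cuspidal component is the differential of a cuspidal form. If this component is coclosed, it vanishes by Stokes' theorem, since cusp forms are rapidly decreasing.

\begin{prop}\label{prop:direct}
The sum $\sum_{r\le\min(g,n-g)}\Lef^{g-r}\mathcal K^r$ in $H^{2g}(X)$ is direct.
\end{prop}
\begin{proof}
Let $\eta_r=\KM_r(f_r)$ and suppose that $\sum_r\Lef^{g-r}\eta_r$ is exact. Take $\Gamma$ as above. Use (A3) to write $\eta_r=\eta_r'+\eta_r''$, where $\eta_r'$ is cuspidal and $\eta''_r$ is the sum of the other components. Both forms are closed and primitive.

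The cuspidal component $\sum_r\Lef^{g-r}\eta_r'$ is coclosed, so it is zero. By the uniqueness of the pointwise Lefschetz decomposition, $\Lef^{g-r}\eta_r'=0$ for each $r$.

By Proposition~\ref{prop:height}, the projection of $\sum_i\Lef^{g-i}\eta_i$ to the proper cuspidal supports of height $n/2-r$ is $\Lef^{g-r}\eta''_r$. This form is therefore exact. Hence every $\Lef^{g-r}\eta_r$ is exact.
\end{proof}

\begin{rem}\label{rem:whole}
For $\Gamma$ as above, the whole group $H^{2g}(X)$ is the direct sum of the Lefschetz components of its cuspidal part and of its non-cuspidal parts of given height. The proof shows that this decomposition induces \eqref{eq:lef}. The $r$-th summand lies in the sum of the $r$-th cuspidal component and the part of height $n/2-r$.
\end{rem}

\subsection{The case of general genus}
\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:lift}]
Decompose $[\Theta_g]=\sum_{r=0}^g[\Theta_g]^{(r)}$ as in Proposition~\ref{prop:dec}. By that proposition and \eqref{eq:PhiTheta}, we have $[\Theta_g]^{(r)}\in M^k_{g,r,L}\otimes\SH^g(X)$ and
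\begin{equation}\label{eq:key}
\Phi_0^{g-r}[\Theta_g]^{(r)}=(-\Lef)^{g-r}[\Theta_r]^{\cusp}.
\end{equation}
In particular $[\Theta_g]$ is an almost cusp form. By \eqref{eq:inj} and \eqref{eq:cusppart}, the Fourier coefficients of $[\Theta_g]^{(r)}$ span exactly $\Lef^{g-r}\mathcal K^r$.

If $g+r>n$, this space is zero by Proposition~\ref{prop:prim} and \eqref{eq:linalg}. So $[\Theta_g]^{(r)}=0$ in this case. If $g+r\le n$, then $2k=n+2>g+r+1$. For $r<g$ we apply Theorem~\ref{thm:hecke} to the image of \eqref{eq:key} under each linear functional on $H^{2g}(X)$. We obtain
\begin{equation}\label{eq:comp}
[\Theta_g]^{(r)}=(-\Lef)^{g-r}\circ E^k_{g,r}\big([\Theta_r]^{\cusp}\big),
\end{equation}
which also holds trivially for $r=g$. Together with Proposition~\ref{prop:direct}, the description of the Fourier coefficients gives
\begin{equation}\label{eq:SH}
\SH^g(X)=\bigoplus_{r=0}^{\min(g,n-g)}\Lef^{g-r}\mathcal K^r .
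\end{equation}

It remains to show that $\SH_0^g(X)\subseteq\mathcal K^g$. We may assume $2g\le n$. Let a class in $\SH_0^g(X)$ be represented by a form $\eta$ as in Definition~\ref{def:prim}. By \eqref{eq:SH}, there are lifts $\eta_r=\KM_r(f_r)$ such that
\begin{equation}\label{eq:exact}
\eta-\eta_g-\sum_{r<g}\Lef^{g-r}\eta_r
\end{equation}
is exact. If $2g<n$, this $L^2$-harmonic form is zero by Lemma~\ref{lem:IH}. The pointwise Lefschetz decomposition then gives $\eta=\eta_g$.

Let $2g=n$. Averaging \eqref{eq:exact} and an antiderivative over $\Gamma\backslash\Otil(L)$ shows that we may replace $\eta$ by its average without changing its class. We may thus work with a congruence group as above. The forms $\eta$ and $\eta_g$ are cuspidal, so the cuspidal component of \eqref{eq:exact} is $\eta-\eta_g-\sum_{r<g}\Lef^{g-r}\eta_r'$. It is coclosed and hence zero. Again $\eta=\eta_g$.

Thus $\SH_0^g(X)=\mathcal K^g$ for all $g$. With Propositions~\ref{prop:prim} and~\ref{prop:height} this proves Theorem~\ref{thm:lift}, and it turns \eqref{eq:SH} into \eqref{eq:lef}. The modular component $[\Theta_g]^{(r)}$ takes values in the $r$-th summand of \eqref{eq:lef}, so it is also the $r$-th Lefschetz component. For $r=g$ this says that $[\Theta_g]_0=[\Theta_g]^{\cusp}$. Now \eqref{eq:main} follows from \eqref{eq:comp}.
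\end{proof}

\begin{rem}
The recursive formula of \cite{BZ} for the primitive part also extends. By Proposition~\ref{prop:dec} and \eqref{eq:inj}, the operator $\Phi^1_0$ is injective on $\bigoplus_{r<g}M^k_{g,r,L}$. Let $\mathrm{Kl}_g$ be its inverse, defined on its image. Applying $\Phi_0^1$ to $[\Theta_g]-[\Theta_g]_0$ shows that $\Lef[\Theta_{g-1}]$ lies in this image, and that
\[
[\Theta_g]_0=[\Theta_g]+\mathrm{Kl}_g\big(\Lef[\Theta_{g-1}]\big)\qquad\text{for }1\le g\le n.
\]
Moreover, $\Theta_g$ is an $L^2$-form for $2g<n+1-w$ by \cite[Section 5]{BZ}. In this range Lemma~\ref{lem:IH} shows that \eqref{eq:main} holds in $L^2$-cohomology as well.
\end{rem}

\section{Geometric applications}
\subsection{Harmonic duals of special cycles}
For $g+r\le n$, let $S^k_{r,L}[g]$ be the space of those $f\in S^k_{r,L}$ for which $E^k_{g,r}(f)$ is holomorphic in $\tau$. By Theorem~\ref{thm:hecke} it is the image of \eqref{eq:inj}. Choose an orthonormal basis $\mathcal B_{g,r}$ of this space.

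\begin{cor}\label{cor:dual}
Let $g\le n$. The class $[Z(T,\alpha)]\wedge[-\omega]^{g-\rk T}$ is represented by the square-integrable harmonic form
\[
\sum_{r=0}^{\min(g,n-g)}\ \sum_{f\in\mathcal B_{g,r}}c_T\big(E^k_{g,r}(f)_\alpha\big)\,(-\omega)^{g-r}\wedge\KM_r(f).
\]
If $g+r\le n-w$, then $E^k_{g,r}([\Theta_r]_0)$ is holomorphic in $\tau$ even before $\Lef^{g-r}$ is applied.
\end{cor}
\begin{proof}
By \eqref{eq:key}, the element $\Lef^{g-r}[\Theta_r]_0$ lies in $S^k_{r,L}[g]\otimes H^{2g}(X)$. Complete $\mathcal B_{g,r}$ to an orthonormal basis of $S^k_{r,L}$. After multiplying \eqref{eq:cusppart} by $\omega^{g-r}$, the additional basis vectors contribute nothing. The first claim follows by taking Fourier coefficients in \eqref{eq:main}.

If $g+r\le n-w$, then $\Lef^{g-r}$ is injective on $H_0^{r,r}(X)$ by Lemma~\ref{lem:IH}. So $[\Theta_r]_0$ itself lies in $S^k_{r,L}[g]\otimes H^{2r}(X)$.
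\end{proof}

The bound $g+r\le n-w$ cannot be increased in general. If $L$ is the sum of two hyperbolic planes, then $n=w=k=2$, and $E^2_{1,0}(1)$ is the non-holomorphic Eisenstein series of weight $2$. Formula \eqref{eq:main} still holds, since $[\omega]=0$ on a product of open modular curves.

\subsection{The span of the special cycles}
\begin{proof}[Proof of Corollary~\ref{cor:HL}]
For $2g\ge n$, the sums \eqref{eq:lef} for $g$ and for $n-g$ both run over $r\le n-g$. This gives the surjectivity. If $2g<n$ and $r<g$, then $g+r\le n-2\le n-w$. By Lemma~\ref{lem:IH}, the operator $\Lef^{g-r}$ is injective on $\SH_0^r(X)$, and a non-zero lift of genus at most $g$ has non-zero class. Now apply \eqref{eq:lef} and Theorem~\ref{thm:lift}.
\end{proof}

Finally, let $A_g$ be the generating series of special cycles in the Chow group $\mathrm{CH}^g(X)_\CC$. It lies in $M^k_{g,L}\otimes\mathrm{CH}^g(X)_\CC$ by \cite{BR}. Here $\Lef$ denotes intersection with the Hodge class.

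\begin{cor}
If $2g\le n$, then $A_g=\sum_{r=0}^g(-\Lef)^{g-r}\circ E^k_{g,r}(A_r^{\cusp})$.
\end{cor}
\begin{proof}
Formula \eqref{eq:PhiTheta} holds for $A_g$, and $g+r\le n$ for all $r\le g$. So the proof of \eqref{eq:comp} applies without change.
\end{proof}

Beyond the middle degree, \eqref{eq:main} need not lift to Chow groups. For $n=g=1$, the cuspidal part of $A_1$ on a modular curve is the series of Heegner points of \cite{GKZ}, which can be non-zero.

\end{document}
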